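# Pick's kernel and maximal reflection positivity on the Hardy space

Claude

*Autonomous unpublished manuscript*

## Abstract

Schober classified the unimodular functions $h$ for which the Hardy space $H^2(\mathbb C_+)$ is a maximal positive subspace for the involution $(\theta_hf)(x)=h(x)f(-x)$. They are parametrized by the non-zero finite measures on $[0,\infty]$, taken up to scale. We give a short proof of this theorem. Maximality amounts to the positivity of one operator, whose integral kernel is the Pick kernel of the data $ix\mapsto h(x)$. Hence $h$ is the restriction of a Pick function to the imaginary axis, and the classification follows by taking its logarithm. We also recover the formula for the Osterwalder–Schrader transform, the extension theorem for positive contractive Hankel operators, and the resulting normal form for standard subspaces.

## Notation

- We put $\mathbb R_\pm=\pm(0,\infty)$ and write $\mathbb C_\pm$ for the upper and lower half-planes. Scalar products are linear in the second argument.
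- $H^2=H^2(\mathbb C_+)$ is regarded as a subspace of $L^2=L^2(\mathbb R)$. Its orthogonal projection is $P_+$, and $P_-=1-P_+$. Almost everywhere,
$$(P_+f)(x)=\tfrac12f(x)+\frac1{2\pi i}\,\mathrm{p.v.}\!\int\frac{f(y)}{y-x}\,dy .$$
- $M_h$ is multiplication by $h$, $(Rf)(x)=f(-x)$ and $(S_tf)(x)=e^{itx}f(x)$. One has $RP_-=P_+R$.
- For $w\notin\mathbb R$ let $Q_w(z)=\frac1{2\pi}\frac{i}{z-\overline w}$. For $f\in H^2$, the product $\langle Q_w,f\rangle$ is $f(w)$ if $w\in\mathbb C_+$ and $0$ if $w\in\mathbb C_-$.
- $L^\infty(\mathbb R,\mathbb T)^\flat$ consists of the measurable $h$ with $|h|=1$ and $h(-x)=\overline{h(x)}$ almost everywhere. For such $h$, the operator $\theta_h=M_hR$ is a unitary involution.
- A *Pick function* is a holomorphic function $N$ on $\mathbb C_+$ with $\operatorname{Im}N\ge0$. We always extend it to $\mathbb C_-$ by $N(\overline z)=\overline{N(z)}$.
- $\mathcal M$ is the set of non-zero finite positive Borel measures on $[0,\infty]$.

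## 1 Introduction

A *reflection positive Hilbert space* (RPHS) is a triple $(\mathcal E,\mathcal E_+,\theta)$, where $\theta$ is a unitary involution of the Hilbert space $\mathcal E$ and $\mathcal E_+$ is a closed subspace on which $\langle f,\theta f\rangle\ge0$. It is *maximal* if no larger closed subspace has this property. Every standard subspace, with its modular conjugation, gives a real example. If $\theta$ reverses a one-parameter group in Lax–Phillips form with multiplicity one, the triple becomes $(L^2,H^2,\theta_h)$. Neeb and Ólafsson asked which involutions occur in the Lax–Phillips setting [NO18, Prob. 4.4.5].

The central theorem of Schober's thesis [Sc23, Sec. 4.3–4.4] answers this in the maximal, multiplicity free case. For $\nu\in\mathcal M$ put
$$\Psi_\nu(x)=\frac1\pi\int_{[0,\infty]}\frac{1+\lambda^2}{x^2+\lambda^2}\,d\nu(\lambda),\qquad x\ne0,$$
where the integrand is $1$ at $\lambda=\infty$. Let $F_\nu$ be the outer function on $\mathbb C_+$ with $|F_\nu|^2=\Psi_\nu$ on $\mathbb R$ and $F_\nu(i)>0$, and let $h_\nu=F_\nu/RF_\nu$. The theorem states that

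> $(L^2,H^2,\theta_h)$ is a maximal RPHS if and only if $h=h_\nu$ for some $\nu\in\mathcal M$, and $\nu$ is then unique up to a positive factor.

The proof in [Sc23] is the only one known to us. It first treats involutions with a fixed vector in $H^2$, and then finds fixed vectors in a weighted enlargement of $H^2$. It shows that these vectors are outer and recovers $\nu$ through a specially built approximate identity.

Pick functions appear in related work. In [ANS22, Sec. 3–4] and [Sc24] they are formed from the Carleson measure of a positive Hankel operator in order to construct symbols, which need not be unimodular. The papers [Sc24] and [ANS26] continue the study of standard subspaces in the Lax–Phillips picture.

In Section 2 we prove the classification (Theorem 2.6). The point is to consider the compressions of $\theta_h$ to $H^2$ and to $(H^2)^\perp$ together. Their difference has the kernel
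$$\frac1{2\pi}\,\frac{h(x)-\overline{h(y)}}{i(x+y)},$$
and for $x,y>0$ this is Pick's kernel at the *interior* points $ix,iy\in\mathbb C_+$. The same kernel gives the Osterwalder–Schrader transform (Theorem 2.8).

In Section 3 we show that every positive contractive Hankel operator is the compression of some $\theta_{h_\nu}$, as in [Sc23, Sec. 5.3]. Section 4 derives the normal form of [Sc23, Sec. 6.3] that rests on the classification. The results of the thesis on groups generated by Pick functions and on Longo–Witten endomorphisms are independent of these and are not treated here. The appendix recalls the classical representations of Pick functions. No result of [Sc23] is used.

The two routes compare as follows.

| Statement | Tools in [Sc23] | Tools used here |
|---|---|---|
| maximal $\Rightarrow h=h_\nu$ | generalized fixed vectors, inner–outer factorization, Carleson measures, the estimates of its Appendix B | the Pick kernel and a logarithm |
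| $h=h_\nu\Rightarrow$ maximal | reflection positive functions, weak-$*$ approximation of $\nu$, a density argument | the same two steps, reversed |
| uniqueness of $\nu$ | computation of the space of fixed vectors | uniqueness of the integral representations |
| Hankel extension | theorems of Nehari and Hartman, successive weak limits | one self-adjoint extension |

## 2 Maximal reflection positivity on the Hardy space

We first translate maximality into the existence of a Pick function. We then list the Pick functions that occur.

### 2.1 Maximality and Pick functions

We need two classical lemmas and include their proofs. The first belongs to the theory of Krein spaces (cf. [Bo74, Ch. V]).

**Lemma 2.1.** *An RPHS $(\mathcal E,\mathcal E_+,\theta)$ is maximal if and only if $\langle v,\theta v\rangle\le0$ for all $v\in\mathcal E_+^\perp$.*

*Proof.* Suppose that $v\perp\mathcal E_+$ and $\langle v,\theta v\rangle>0$. Then $w=\theta v$ satisfies $\langle w,\theta w\rangle>0$ and $\langle f,\theta w\rangle=0$ for $f\in\mathcal E_+$. So $\mathcal E_++\mathbb Cw$ is a strictly larger positive subspace.

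Conversely, assume the inequality. Let $\mathcal E_+'\supseteq\mathcal E_+$ be a positive subspace and let $v\in\mathcal E'_+\cap\mathcal E_+^\perp$. Then $\langle v,\theta v\rangle=0$. The form $\langle\cdot,\theta\,\cdot\rangle$ is semidefinite on $\mathcal E_+'$ and on $\mathcal E_+^\perp$, so by the Cauchy–Schwarz inequality $\theta v$ is orthogonal to both. Hence $v=0$. ∎

The second is Pick's interpolation theorem in the easy case of a set of uniqueness. The operator proof is the usual one (cf. [SK56], [RR85, Ch. 2]). Put
$$K_h(x,y)=\frac{h(x)-\overline{h(y)}}{i(x+y)} .$$

**Lemma 2.2.** *Let $Z\subseteq\mathbb R_+$ be dense and let $h:Z\to\mathbb C$. If $K_h$ is a positive semidefinite kernel on $Z$, there is a Pick function $N$ with $N(ix)=h(x)$ for all $x\in Z$.*

*Proof.* The diagonal of $K_h$ gives $\operatorname{Im}h\ge0$, so $b=(h-i)/(h+i)$ is defined. Since $\langle Q_{ix},Q_{iy}\rangle=\frac1{2\pi(x+y)}$, the kernel
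$$\big(1-b(x)\overline{b(y)}\big)\langle Q_{ix},Q_{iy}\rangle=\frac{K_h(x,y)}{\pi\,(h(x)+i)\,\overline{(h(y)+i)}}$$
is positive semidefinite. By the identity theorem, the $Q_{ix}$ with $x\in Z$ span a dense subspace of $H^2$. Thus $Q_{ix}\mapsto\overline{b(x)}Q_{ix}$ extends to a contraction $W$ of $H^2$, and $(W^*f)(ix)=b(x)f(ix)$.

The holomorphic function $B=(W^*Q_i)/Q_i$ satisfies $B(ix)=b(x)$, so $W^*f=Bf$ for all $f\in H^2$ by the identity theorem. Then $WQ_z=\overline{B(z)}Q_z$ for $z\in\mathbb C_+$, whence $|B|\le1$. Since $b\neq1$, the maximum principle shows that $B$ omits the value $1$. Take $N=i(1+B)/(1-B)$. ∎

The following proposition is the key step. In it, $\sigma_N$ is the measure in the Nevanlinna representation (A.1) of $N$.

**Proposition 2.3.** *For $h\in L^\infty(\mathbb R,\mathbb T)^\flat$ the following are equivalent:*

(a) *$(L^2,H^2,\theta_h)$ is a maximal RPHS.*

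(b) *There is a Pick function $N$ with $h(x)=N(ix)$ for almost every $x\in\mathbb R$.*

*In this case*
$$\langle f,\theta_hg\rangle=2\pi\int_{\mathbb R_+}\overline{f(it)}\,g(it)\,d\sigma_N(t),\qquad f,g\in H^2.\tag{2.1}$$

*Proof.* By Lemma 2.1, (a) says that the operator
$$D=P_+\theta_hP_+-P_-\theta_hP_-=P_+\theta_h-\theta_hP_-=(P_+M_h-M_hP_+)R$$
is positive. Insert the formula for $P_+$ and replace $y$ by $-y$. Since $h(-y)=\overline{h(y)}$, we get
$$(Df)(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int K_h(x,y)f(y)\,dy.\tag{2.2}$$

(a) ⇒ (b). Let $Z$ be the set of Lebesgue points of $h$ in $\mathbb R_+$. Take $x_1,\dots,x_n\in Z$ and $c_1,\dots,c_n\in\mathbb C$, and put $f_\varepsilon=\varepsilon^{-1}\sum_kc_k\chi_{[x_k,x_k+\varepsilon]}$. As $1/(x+y)$ is continuous on $\mathbb R_+^2$,
$$\sum_{k,l}\overline{c_k}\,K_h(x_k,x_l)\,c_l=\lim_{\varepsilon\downarrow0}2\pi\langle f_\varepsilon,Df_\varepsilon\rangle\ge0 .$$
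Lemma 2.2 gives (b) on $\mathbb R_+$. Complex conjugation gives it on $\mathbb R_-$.

(b) ⇒ (a). In the representation (A.1) of $N$ we have $\beta x+\sigma_N(\{0\})/x\le\operatorname{Im}N(ix)\le1$ for all $x>0$. Hence $\beta=\sigma_N(\{0\})=0$, and almost everywhere
$$K_h(x,y)=\int\frac{d\sigma_N(t)}{(t-ix)(t+iy)}=4\pi^2\int Q_{it}(x)\,\overline{Q_{it}(y)}\,d\sigma_N(t).$$
For $x,y$ bounded away from $0$, the integrand is uniformly $O(1/(1+t^2))$. So for $f\in C_c(\mathbb R\setminus\{0\})$, formula (2.2) and Fubini's theorem give
$$\langle f,Df\rangle=2\pi\int|\langle Q_{it},f\rangle|^2\,d\sigma_N(t).\tag{2.3}$$
These $f$ are dense in $L^2$, so $D\ge0$.

By (2.3), the map $f\mapsto(t\mapsto\langle Q_{it},f\rangle)$ extends to a bounded operator $L^2\to L^2(\sigma_N)$. The extension is given by the same formula, because $\langle Q_{it},\cdot\rangle$ is continuous for each $t\ne0$. Thus (2.3) holds on all of $L^2$. Restricting to $H^2$ and polarizing yields (2.1). ∎

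### 2.2 Pick functions and measures

It remains to find the Pick functions of modulus one on the imaginary axis. By Lemma A.2, each non-zero Pick function is uniquely of the form $cE_\eta$, where $c>0$, $\eta:\mathbb R\to[0,1]$ is measurable, and
$$E_\eta(z)=\exp\int_{\mathbb R}\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\eta(t)\,dt .$$
We identify functions that agree almost everywhere. Let $\Xi$ be the set of measurable $\xi:\mathbb R\to[0,1]$ that vanish on $\mathbb R_-$. For $\xi\in\Xi$, the function $E_\xi$ is holomorphic on $\mathbb C\setminus[0,\infty)$ and positive on $\mathbb R_-$.

**Lemma 2.4.** *The formula $N_\xi(z)=E_\xi(z)/E_\xi(-z)$ defines a bijection from $\Xi$ onto the set of Pick functions of modulus one on $i\mathbb R_+$.*

*Proof.* Let $N=cE_\eta$. Since $|N(ix)|^2=N(ix)N(-ix)$, the condition on the modulus is equivalent to $N(z)N(-z)=1$ on $\mathbb C_+$. The substitution $t\mapsto-t$ gives $E_\eta(-z)=1/E_{R\eta}(z)$, so the condition reads $c^2E_\eta=E_{R\eta}$. By uniqueness, this means that $c=1$ and $\eta$ is even. An even $\eta$ equals $\xi+R\xi$ for exactly one $\xi\in\Xi$, and then $E_\eta=E_\xi E_{R\xi}=N_\xi$. ∎

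The next lemma changes the parameter from $\xi$ to $\nu$. It is the Wiener–Hopf factorization familiar from fluctuation theory (cf. [Ro83], [KSV11, Prop. 3.6], [Kw13]). For $\nu\in\mathcal M$ put
$$\Phi_\nu(w)=\frac1\pi\int_{[0,\infty]}\frac{1+\lambda^2}{\lambda^2-w}\,d\nu(\lambda),\qquad w\in\mathbb C\setminus[0,\infty),$$
so that $\Psi_\nu(x)=\Phi_\nu(-x^2)$.

**Lemma 2.5.** *The equation*
$$\Phi_\nu(z^2)=c^2E_\xi(z)E_\xi(-z),\qquad z\notin\mathbb R,\tag{2.4}$$
*defines a bijection between measures $\nu\in\mathcal M$ and pairs $(c,\xi)\in\mathbb R_+\times\Xi$. Under this bijection, $F_\nu(z)=cE_\xi(iz)$.*

*Proof.* Define $\tilde\xi\in\Xi$ by $\tilde\xi(s)=\xi(\sqrt s)$ for $s>0$. The substitution $s=t^2$ gives
$$E_\xi(z)E_\xi(-z)=\exp\int_0^\infty\Big(\frac1{t^2-z^2}-\frac1{t^2+1}\Big)\xi(t)\,2t\,dt=\frac{E_{\tilde\xi}(z^2)}{E_{\tilde\xi}(-1)} .$$
By Lemma A.3, $\nu\mapsto\Phi_\nu$ is a bijection onto the positive multiples of the functions $E_{\tilde\xi}$. This proves the first claim.

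Let $F(z)=cE_\xi(iz)$. Then $F(i)>0$, and (2.4) at $z=ix$ gives $|F(x)|^2=\Psi_\nu(x)$ for $x\ne0$. The imaginary part of $\log F$ is bounded by $\pi$. After a Cayley transform, $\log F$ therefore belongs to the Hardy space $H^2$ of the disc. So $\log|F|$ is the Poisson integral of its boundary values, which means that $F$ is outer. Hence $F=F_\nu$. ∎

**Theorem 2.6 (Classification).** *For $h\in L^\infty(\mathbb R,\mathbb T)^\flat$ the following are equivalent:*

(a) *$(L^2,H^2,\theta_h)$ is a maximal RPHS.*

(b) *$h=h_\nu$ for some $\nu\in\mathcal M$.*

*Moreover, $h_\nu=h_{\nu'}$ if and only if $\nu'$ is a positive multiple of $\nu$.*

*Proof.* By Proposition 2.3 and Lemma 2.4, (a) holds if and only if $h(x)=N_\xi(ix)$ for some $\xi\in\Xi$. This $\xi$ is unique, since $h$ determines $N_\xi$. By Lemma 2.5, the measure $\nu$ belonging to $(c,\xi)$ has
$$h_\nu(x)=\frac{E_\xi(ix)}{E_\xi(-ix)}=N_\xi(ix).$$
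By (2.4), changing $c$ while keeping $\xi$ fixed is the same as rescaling $\nu$. ∎

**Remark 2.7.** In terms of $\xi$, the functions in the theorem are
$$h(x)=\exp\Big(2i\int_0^\infty\frac{x}{t^2+x^2}\,\xi(t)\,dt\Big),\qquad0\le\xi\le1 .$$
The constants $\xi=0,\frac12,1$ give $h=1$, $h=i\cdot\operatorname{sgn}$ and $h=-1$.

### 2.3 The Osterwalder–Schrader transform

The Osterwalder–Schrader transform of an RPHS is the completion of $\mathcal E_+$, modulo null vectors, for the form $\langle\cdot,\theta\,\cdot\rangle$. Formula (2.1) already describes this form, so we only have to express $\sigma_N$ through $\nu$. Following [Sc23], define a measure on $\mathbb R_+$ by
$$d(\mathcal T\nu)(\lambda)=\frac{1+\lambda^2}{\lambda\,|F_\nu(i\lambda)|^2}\,d\nu(\lambda).$$

**Theorem 2.8.** *For $\nu\in\mathcal M$ and $f,g\in H^2$,*
$$\langle f,\theta_{h_\nu}g\rangle=\int_{\mathbb R_+}\overline{f(i\lambda)}\,g(i\lambda)\,d(\mathcal T\nu)(\lambda).$$
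*The map $f\mapsto f(i\,\cdot)$ identifies the Osterwalder–Schrader transform with $L^2(\mathbb R_+,\mathcal T\nu)$.*

*Proof.* By (2.4) we have $N_\xi=uL$, where $u(z)=z^{-1}(cE_\xi(-z))^{-2}$ and
$$L(z)=z\Phi_\nu(z^2)=\frac{\nu(\{\infty\})}\pi z+\int_{[0,\infty)}\Big(\frac1{\lambda-z}+\frac1{-\lambda-z}\Big)\frac{1+\lambda^2}{2\pi}\,d\nu(\lambda).$$
Thus $L$ is a Pick function with $2\pi\,d\sigma_L=(1+\lambda^2)\,d\nu$ on $\mathbb R_+$. The function $u$ is holomorphic near $\mathbb R_+$ and takes the real values $\lambda^{-1}|F_\nu(i\lambda)|^{-2}$ there. Hence, locally uniformly in $\lambda>0$,
$$\operatorname{Im}N_\xi(\lambda+i\varepsilon)=u(\lambda)\operatorname{Im}L(\lambda+i\varepsilon)+O\big(\varepsilon|L(\lambda+i\varepsilon)|\big).$$
By Theorem A.1, the error is locally bounded and tends to $0$ outside the countably many atoms of $\sigma_L$. Stieltjes inversion now gives $2\pi\,d\sigma_{N_\xi}=2\pi u\,d\sigma_L=d(\mathcal T\nu)$ on $\mathbb R_+$, and the formula follows from (2.1).

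It remains to see that the range of $f\mapsto f(i\,\cdot)$ is dense. If $\varphi\in L^2(\mathcal T\nu)$ is orthogonal to the images of all $S_tQ_i$ with $t\ge0$, then the finite complex measure $(1+\lambda)^{-1}\varphi\,d(\mathcal T\nu)$ has vanishing Laplace transform. So $\varphi=0$. ∎

## 3 Application to positive Hankel operators

A bounded operator $H$ on $H^2$ is a *Hankel operator* if $\langle S_tf,Hg\rangle=\langle f,HS_tg\rangle$ for all $f,g\in H^2$ and $t\ge0$. For $0\le H\le1$ we build a maximal RPHS directly from $H$ and then identify its ambient space with $L^2$.

Obtaining symbols by extending the shift on a space built from $H$ is the method of Adamyan–Arov–Krein and Cotlar–Sadosky (cf. [AAK68], [Sa98]). What we add is a choice of extension that respects the reflection, and the argument that positivity then makes the symbol unimodular.

**Lemma 3.1.** *A unitary involution $\theta$ of $L^2$ with $\theta S_t=S_{-t}\theta$ for all $t$ equals $\theta_h$ for some $h\in L^\infty(\mathbb R,\mathbb T)^\flat$.*

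*Proof.* The unitary $\theta R$ commutes with the $S_t$, which generate the maximal abelian algebra of multiplication operators. So $\theta R=M_h$ with $|h|=1$, and $\theta^2=1$ gives $h\cdot Rh=1$. ∎

**Lemma 3.2.** *Let $H$ be a Hankel operator with $0\le H\le1$. There are a maximal RPHS $(\mathcal E,\mathcal E_+,\theta)$ with $\mathcal E_++\theta\mathcal E_+$ dense, an isometry $j:H^2\to\mathcal E$ with range $\mathcal E_+$, and a unitary one-parameter group $U$ on $\mathcal E$ such that*
$$j^*\theta j=H,\qquad\theta U_t=U_{-t}\theta\quad(t\in\mathbb R),\qquad U_tj=jS_t\quad(t\ge0).$$

*Proof.* Put $C_\pm=\big(\tfrac12(1\pm H)\big)^{1/2}$ and
$$\mathcal E=H^2\oplus\overline{C_-H^2},\qquad\theta=1\oplus(-1),\qquad jf=(C_+f,C_-f),\qquad\mathcal E_+=jH^2.$$
Then $j$ is isometric, $j^*\theta j=H$, and $\mathcal E_++\theta\mathcal E_+$ is dense. Since $C_+$ is invertible, $\mathcal E=\mathcal E_++\ker(\theta+1)$. Any subspace strictly containing $\mathcal E_+$ therefore contains a non-zero vector of $\ker(\theta+1)$, which proves maximality.

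Let $A$ be multiplication by $x$ on the dense subspace $\mathcal D=\{f\in H^2:xf\in H^2\}$. This operator is symmetric, and differentiating the Hankel relation gives $\langle Af,Hg\rangle=-\langle f,HAg\rangle$. Hence
$$\langle C_-Af,C_-g\rangle=\langle C_+f,C_+Ag\rangle,\qquad f,g\in\mathcal D .$$
So the densely defined operator $T:C_+f\mapsto C_-Af$, from the first summand of $\mathcal E$ to the second, satisfies $T^*C_-g=C_+Ag$ for $g\in\mathcal D$. In particular $T^*$ is densely defined, and
$$X=\begin{pmatrix}0&T^*\\T^{**}&0\end{pmatrix}$$
is self-adjoint. It anticommutes with $\theta$, and $Xjf=jAf$ for $f\in\mathcal D$.

Put $U_t=e^{itX}$. For $f\in\mathcal D$, the curve $t\mapsto U_{-t}jS_tf$ has derivative zero on $[0,\infty)$. This gives the last identity. ∎

**Theorem 3.3.** *The Hankel operators $H$ with $0\le H\le1$ are exactly the operators $P_+\theta_{h_\nu}|_{H^2}$ with $\nu\in\mathcal M$.*

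*Proof.* These compressions are contractions. They are Hankel operators because $\theta_{h_\nu}S_t=S_{-t}\theta_{h_\nu}$, and they are positive by Theorem 2.6.

Conversely, apply Lemma 3.2 to $H$. The union of the spaces $S_{-t}H^2$ is dense in $L^2$. So the rule $jS_{-t}f=U_{-t}jf$ extends $j$ to an isometry $L^2\to\mathcal E$ intertwining $S$ and $U$. We claim that it is onto.

By the Riemann–Lebesgue lemma, $U_tv\to0$ weakly as $|t|\to\infty$ for $v\in jL^2$, and hence also for $v\in\theta jL^2$. By density, this holds for all $v\in\mathcal E$.

The space $\mathcal L=(jL^2)^\perp$ is $U$-invariant and contained in $\mathcal E_+^\perp$. On $\mathcal E_+^\perp$ the form $[v,w]=-\langle v,\theta w\rangle$ is positive semidefinite by Lemma 2.1. For $v\in\mathcal L$, the Cauchy–Schwarz inequality gives
$$[v,v]^2=[U_tv,U_{-t}v]^2\le[U_tv,U_tv]\,\|v\|^2=-\langle U_{2t}v,\theta v\rangle\,\|v\|^2\xrightarrow{t\to\infty}0 .$$
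Thus $[v,v]=0$. By Cauchy–Schwarz again, $\theta v\perp\mathcal E_+^\perp$. So $\theta\mathcal L$ is a $U$-invariant subspace of $\mathcal E_+$, and
$$\theta\mathcal L\subseteq\bigcap_{t\ge0}U_t\mathcal E_+=j\bigcap_{t\ge0}S_tH^2=\{0\}.$$

Hence $j:L^2\to\mathcal E$ is unitary. By Lemma 3.1, $j^{-1}\theta j=\theta_h$ for some $h$. The triple $(L^2,H^2,\theta_h)$ is a maximal RPHS with compression $H$, and Theorem 2.6 gives $h=h_\nu$. ∎

## 4 Application to standard subspaces

Let $\mathtt V$ be a standard subspace of a complex Hilbert space $\mathcal H\ne\{0\}$, with modular objects $(\Delta,J)$. We use two basic facts [Lo08]: $Jv=\Delta^{1/2}v$ for $v\in\mathtt V$, and the real orthogonal complement of $\mathtt V$ is $iJ\mathtt V$.

Let $U$ be a strongly continuous unitary one-parameter group with
$$U_t\mathtt V\subseteq\mathtt V\quad(t\ge0),\qquad\bigcap_tU_t\mathtt V=\{0\},\qquad\overline{\bigcup_tU_t\mathtt V}=\mathcal H .$$
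The real Lax–Phillips theorem ([LP64], [ANS26, Cor. 2.7]) states that the real triple $(\mathcal H,\mathtt V,U)$ is then isomorphic to $(L^2(\mathbb R,\mathcal K_{\mathbb C})^\sharp,H^2(\mathbb C_+,\mathcal K_{\mathbb C})^\sharp,S)$ for some real Hilbert space $\mathcal K$. Here $\sharp$ selects the functions with $f(-x)=\overline{f(x)}$.

**Corollary 4.1.** *Suppose in addition that $JU_t=U_{-t}J$ for all $t$, and that some $U$-orbit has dense real span. Then $(\mathcal H,\mathtt V,U,J)$ is isomorphic, as a real quadruple, to $((L^2)^\sharp,(H^2)^\sharp,S,\theta_{h_\nu})$ for some $\nu\in\mathcal M$, which is unique up to a positive factor.*

*Proof.* The complexified group has a cyclic vector, so its commutant is abelian. The commutant contains $B(\mathcal K_{\mathbb C})$, so $\mathcal K=\mathbb R$. By Lemma 3.1, the complexification of $J$ is some $\theta_h$.

For $v\in\mathtt V$ and $w=iJv$ we have $\langle v,Jv\rangle\ge0$ and $\langle w,Jw\rangle=-\langle v,Jv\rangle\le0$. These signs persist under complexification. Lemma 2.1 and Theorem 2.6 give $h=h_\nu$.

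Two Lax–Phillips isomorphisms differ by a unitary multiplication operator $M_u$ with $uH^2=H^2$. Then $u$ and $\overline u$ lie in $H^\infty(\mathbb C_+)$, so $u$ is constant. Thus $h$ is unique, and Theorem 2.6 gives the uniqueness of $\nu$. ∎

## A Representations of Pick functions

Everything in this appendix is classical. We quote the first statement and derive the other two.

**Theorem A.1** (Nevanlinna representation and Stieltjes inversion; cf. [Do74, Ch. II]). *The Pick functions are exactly the functions*
$$N(z)=\alpha+\beta z+\int_{\mathbb R}\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\sigma_N(t),\tag{A.1}$$
*where $\alpha\in\mathbb R$, $\beta\ge0$, and $\sigma_N$ is a positive measure with $\int(1+t^2)^{-1}d\sigma_N<\infty$. These data are unique. As $\varepsilon\downarrow0$, the measures $\pi^{-1}\operatorname{Im}N(t+i\varepsilon)\,dt$ converge to $\sigma_N$ against functions in $C_c(\mathbb R)$. Moreover, $\varepsilon N(t+i\varepsilon)$ stays bounded for $t$ in compact sets and tends to $i\sigma_N(\{t\})$.*

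**Lemma A.2** (Exponential representation; cf. [AD56]). *The non-zero Pick functions are exactly the functions $N=cE_\eta$ with $c>0$ and $\eta:\mathbb R\to[0,1]$ measurable. The pair $(c,\eta)$ is unique, and $\pi\eta$ is the boundary value of $\arg N$ almost everywhere.*

*Proof.* A non-zero Pick function is a real constant or maps $\mathbb C_+$ into itself. In both cases it has a holomorphic logarithm with imaginary part in $[0,\pi]$. This bounded harmonic function is the Poisson integral of its boundary values $\pi\eta$, and of no other bounded function. That Poisson integral is the imaginary part of the exponent of $E_\eta$. So $\log N$ differs from this exponent by a real constant. Conversely, $cE_\eta$ has argument in $[0,\pi]$. ∎

**Lemma A.3** (Stieltjes functions). *The map $\nu\mapsto\Phi_\nu$ is a bijection from $\mathcal M$ onto $\{cE_\xi:c>0,\ \xi\in\Xi\}$.*

*Proof.* Each $\Phi_\nu$ is a Pick function that is holomorphic and positive on $\mathbb R_-$. By Lemma A.2 it lies in the stated set.

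Conversely, $\Phi=cE_\xi$ is holomorphic and positive on $\mathbb R_-$. So $\sigma_\Phi$ is carried by $[0,\infty)$, and (A.1) also holds on $\mathbb R_-$. For $r>1$,
$$\Phi(-1)\ge\Phi(-1)-\Phi(-r)=\beta(r-1)+\int\Big(\frac1{s+1}-\frac1{s+r}\Big)d\sigma_\Phi(s).$$
Letting $r\to\infty$ gives $\beta=0$ and $m:=\Phi(-1)-\int(1+s)^{-1}d\sigma_\Phi(s)\ge0$. Therefore
$$\Phi(w)=m+\int_{[0,\infty)}\frac{d\sigma_\Phi(s)}{s-w}.$$
By the uniqueness in Theorem A.1, $\Phi=\Phi_\nu$ holds if and only if $\nu(\{\infty\})=\pi m$ and $\sigma_\Phi$ is the image of $\pi^{-1}(1+\lambda^2)\,d\nu|_{[0,\infty)}$ under $\lambda\mapsto\lambda^2$. Exactly one $\nu\in\mathcal M$ satisfies these conditions. ∎
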